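\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\title[Quasi-complete intersections via bounded Tate constructions]{Detecting quasi-complete intersections via bounded Tate constructions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{pQuestion}{Question}

\theoremstyle{plain}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem*{pTheorem}{Theorem}
\newtheorem*{pCorollary}{Corollary}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\CH}{\textnormal{H}}
\newcommand{\D}{\textnormal{D}}
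\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}

\begin{document}

\begin{abstract}
We study when a homomorphism of local rings is forced to be quasi-complete intersection by the map it induces on homotopy Lie coalgebras. For homomorphisms of finite complete intersection dimension, surjectivity in one odd degree greater than one suffices. This answers a question of Soto Levins and Watson. With no assumption on homological dimensions, we answer a question of Briggs for large homomorphisms from graded Cohen--Macaulay rings, over any field. In characteristic zero we prove Quillen's conjecture on the cotangent complex for graded quotients of such rings, provided that the induced map is surjective in odd degrees.

The main tool is a boundedness theorem for the partial stages of a finite Tate resolution. It expresses the difference between the Euler characteristic and the drop in depth as a sum of nonnegative terms, which vanishes exactly for quasi-complete intersections.
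\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $I$ be an ideal in a Noetherian local ring $(R,\m,k)$, let $S=R/I$, and let $E$ be the Koszul complex on a minimal generating set of $I$. Following Avramov, Henriques and \c{S}ega \cite{AHS}, one calls $I$ a \emph{quasi-complete intersection} ideal if $\CH_1(E)$ is a free $S$-module and the natural map
\[
\textstyle\bigwedge_S \CH_1(E)\longrightarrow \CH(E)
\]
is bijective. Examples include ideals generated by regular sequences or by an exact zero divisor. The condition is equivalent to the vanishing of the Andr\'e--Quillen homology functors $\D_n(S|R;-)$ for $n\geq 3$, see \cite{BMR}. Quillen conjectured that it already follows from their vanishing for $n\gg 0$, \cite[Conjecture 5.6]{Quillen}.

Briggs \cite{Briggs} characterised the same ideals using the homotopy Lie coalgebra $\pi_*(R)$: they are those for which $\pi_n(R)\to\pi_n(S)$ is bijective for all $n\geq 3$. He then posed the following analogue of Quillen's conjecture. For surjections in characteristic zero the two problems coincide, whereas in positive characteristic their hypotheses differ.

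\begin{pQuestion}
Suppose that $\pi_n(R)\to \pi_n(S)$ is bijective for $n\gg 0$. Must $I$ be a quasi-complete intersection ideal?
\end{pQuestion}

Soto Levins and Watson \cite{SLW} approached this through a variant of Levin's large homomorphisms. A surjection $R\to S$ is \emph{large} if $\Tor^R(k,k)\to\Tor^S(k,k)$ is surjective \cite{Levin}, and it is \emph{$\pi_n$-large} if $\pi_n(R)\to\pi_n(S)$ is surjective. They showed that a homomorphism of finite \emph{upper} complete intersection dimension is quasi-complete intersection as soon as it is $\pi_{2n+1}$-large for one $n\geq 1$. They asked whether this result, and a companion result on Andr\'e--Quillen homology, remain true for finite complete intersection dimension.

We show that they do. Most of the paper then treats the harder situation in which no homological dimension is assumed finite. There we solve the problems of Briggs and Quillen for graded Cohen--Macaulay rings under a largeness hypothesis. We do not settle either of those two problems in full generality.

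\subsection*{Main results and strategy of proof}

Write $\cmd R=\dim R-\depth R$ for the Cohen--Macaulay defect. For graded rings, local notions refer to the localisation at the homogeneous maximal ideal.

\begin{pTheorem}[Theorem \ref{T:Graded}]
Let $R$ be a finitely generated, positively graded algebra over a field $k$, let $I$ be a proper homogeneous ideal and set $S=R/I$. Assume that $\cmd R\leq \cmd S+1$, as is the case if $R$ is Cohen--Macaulay. Then each of the following conditions implies that $I$ is a quasi-complete intersection ideal.
\begin{itemize}
\item[(a)] $R\to S$ is large, and $\pi_n(R)\to\pi_n(S)$ is bijective for $n\gg0$.
\item[(b)] $k$ has characteristic zero, $\D_n(S|R;k)=0$ for $n\gg 0$, and $R\to S$ is $\pi_{2n+1}$-large for all $n\geq 1$.
\item[(c)] $k$ has characteristic zero and $\D_n(S|R;k)=0$ for $n\geq 5$.
\end{itemize}
\end{pTheorem}

Let us outline the argument. In each case $S$ has a resolution $R\langle X\rangle$ obtained by adjoining finitely many exterior and divided power variables, say $e_n$ of them in degree $n$. We must show that $e_n=0$ for $n\geq 3$. We consider the partial resolutions
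\[
T_n:=R\langle X_{\leq 2n}\rangle \qquad (n\geq 1).
\]
Although these complexes usually have infinitely many nonzero terms, their homology turns out to be bounded. We prove this by removing the variables one at a time, starting from the last. Boundedness lets us follow depth through every step, and this determines the top homological degree of $T_n$ from the numbers $e_i$. The outcome is an identity that needs no grading.

\begin{pTheorem}[Theorem \ref{T:Defect}]
Let $R\to S=R/I$ be a surjection of Noetherian local rings satisfying one of {\rm (a)}, {\rm (b)} or {\rm (c)}. Then
\[
\sum_{n\geq 1}(-1)^{n+1}e_n-(\depth R-\depth S)=\sum_{n\geq 1}\frac{2\sup\CH(T_n)}{4n^2-1}.
\]
This number is a nonnegative even integer. It is zero if and only if $I$ is a quasi-complete intersection ideal.
\end{pTheorem}

In the graded case a Hilbert series computation identifies the left hand side with $\cmd R-\cmd S$, and the first theorem follows. In characteristic zero the left hand side is unchanged by localisation, which has the following consequence.

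\begin{pCorollary}[Corollary \ref{C:OnePrime}]
Suppose that a surjection of Noetherian local rings $R\to R/I$ satisfies {\rm (b)} or {\rm (c)}. If $I_\p$ is a quasi-complete intersection ideal for one prime $\p\supseteq I$, then so is $I$.
\end{pCorollary}

\subsection*{Finite complete intersection dimension}
The question of Soto Levins and Watson has a positive answer for arbitrary local homomorphisms.

\begin{pTheorem}[Theorem \ref{T:CI}]
Let $\varphi\colon R\to (S,\mathfrak n,\ell)$ be a local homomorphism of finite complete intersection dimension. If $\varphi$ is $\pi_{2n+1}$-large for some $n\geq1$, or if $\D_n(S|R;\ell)=0$ for some $n\geq 2$, then $\varphi$ is quasi-complete intersection at $\mathfrak n$.
\end{pTheorem}

The proof is short and follows that of \cite{SLW}. The additional point is that $\pi_{2n+1}$-largeness survives flat base change with an arbitrary closed fibre.

\subsection*{Further results and related work}
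Quillen's conjecture was proved by Avramov \cite{Avramov99} when $S$ has finite flat dimension over $R$ or one of the two rings is a complete intersection. Soto \cite{Soto} proved it for surjections of finite complete intersection dimension, and Avramov and Iyengar \cite{AI03} for algebra retracts. Briggs and Iyengar \cite{BI} showed that, for finite flat dimension, the vanishing of a single functor is enough.

Turner \cite{Turner} treated Cohen--Macaulay rings in characteristic two. The conjecture is now known whenever the residue characteristic is positive; see Sch\"urg \cite{Schurg} and the account given there of related work of Liu. Those proofs use homotopy operations special to positive characteristic, and they start from a bounded cotangent complex. They therefore do not cover (b) and (c), nor hypothesis (a).

Several ingredients of our argument have well known precedents. Minimal acyclic closures and their relation to large homomorphisms were studied in \cite{AI00}. The depth formula of Proposition \ref{P:Depth} is a relative of Halperin's formula for the formal dimension of an elliptic space \cite{Halperin}, and such formulas were first applied to cotangent homology by Avramov and Halperin \cite{AH}. For ideals already known to be quasi-complete intersections, the depth formula and the comparison of Hilbert series appear in \cite{AHS}.

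The largeness assumption in (b) holds automatically for some rings $S$, including all Golod rings, see Remark \ref{R:Golod}. Theorem \ref{T:Defect} also contains a criterion involving only depths and the numbers of generators of $I$ and $\CH_1(E)$.

\subsection*{Structure of Paper}
Section \ref{S:Tate} collects facts about acyclic closures and isolates the property shared by (a), (b) and (c). Section \ref{S:Partial} bounds the homology of the partial resolutions. The numerical criterion and its applications are in Section \ref{S:Detect}, and Section \ref{S:CI} treats finite complete intersection dimension. Section \ref{S:Obstructions} gives two examples marking the limits of the method.

\subsection*{Notational preliminaries}
Rings are commutative and, except in Example \ref{E:NonNoetherian}, Noetherian. Complexes are graded homologically, dg algebras are strictly graded commutative, and $|x|$ is the degree of $x$. For a complex $B$ we put $\sup\CH(B)=\sup\{i\mid \CH_i(B)\neq0\}$. Our general reference for dg algebra resolutions is \cite{Avramov98}.

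\section{Tate resolutions}\label{S:Tate}
Here we fix notation for acyclic closures and show that each of the hypotheses (a), (b) and (c) produces one with a weak minimality property. Throughout Sections \ref{S:Tate}--\ref{S:Detect}, unless stated otherwise, $(R,\m,k)$ is a local ring and $S=R/I$ with $I\subseteq\m$.

\subsection{Acyclic closures}
Let $A$ be a dg algebra and let $z$ be a cycle of degree $d-1\geq0$. Tate's construction \cite{Tate} gives a dg algebra $A\langle x\rangle$ with $|x|=d$ and $\partial x=z$. The variable $x$ is exterior if $d$ is odd, and it has divided powers $x^{(i)}$ if $d$ is even.

If $d$ is odd, then $A\langle x\rangle$ is the cone of multiplication by $z$, so there is an exact sequence of complexes
\begin{equation}\label{E:Odd}
0\to A\to A\langle x\rangle\to \Sigma^dA\to 0
\end{equation}
whose connecting map is multiplication by $z$, up to sign. If $d$ is even, then the $A$-linear derivation $x^{(i)}\mapsto x^{(i-1)}$ gives an exact sequence of complexes
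\begin{equation}\label{E:Even}
0\to A\to A\langle x\rangle\to \Sigma^dA\langle x\rangle\to 0.
\end{equation}
Both sequences split as sequences of graded modules.

An \emph{acyclic closure} of $S$ over $R$ is a dg algebra $R\langle X\rangle$, with $X=\bigsqcup_{n\geq1}X_n$, built as follows. The elements $\partial X_1$ minimally generate $I$, and for $n\geq1$ the classes of $\partial X_{n+1}$ minimally generate $\CH_n(R\langle X_{\leq n}\rangle)$. It is a free resolution of $S$, and it is unique up to isomorphism, see \cite[Chapter 1]{GL} or \cite[Section 6.3]{Avramov98}. We put
\[
e_n:=\operatorname{card}X_n \qquad\text{and}\qquad T_n:=R\langle X_{\leq 2n}\rangle .
\]
Thus $E=R\langle X_1\rangle$ is the Koszul complex, and $e_1$ and $e_2$ are the minimal numbers of generators of $I$ and $\CH_1(E)$.

The following lemma is known. We include the short proof of the implication that we use most.

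\begin{Lemma}[\cite{Tate,BMR}]\label{L:TwoStep}
The ideal $I$ is a quasi-complete intersection ideal if and only if $\CH_i(T_1)=0$ for all $i>0$.
\end{Lemma}
\begin{proof}
The `only if' part is due to Tate \cite{Tate}, see also \cite[Section 1]{AHS}. For the converse write $X_2=\{x_1,\dots,x_c\}$, let $h_j\in\CH_1(E)$ be the class of $\partial x_j$, and set $B_j=E\langle x_1,\dots,x_j\rangle$. We show by descending induction that $\CH(B_j)$ is the exterior $S$-algebra on $h_{j+1},\dots,h_c$. For $j=c$ this is the hypothesis.

Assume the claim for some $j\geq1$. Then every class in $\CH(B_j)$ comes from $E$, so the derivation in \eqref{E:Even} is zero on $\CH(B_j)$. This gives exact sequences
\[
0\to \CH_{i-1}(B_j)\to\CH_i(B_{j-1})\to\CH_i(B_j)\to0,
\]
in which the first map sends the class of a cycle $b\in E$ to $\pm h_j[b]$. The claim for $j-1$ follows.
\end{proof}

\subsection{Homotopy Lie coalgebras and Andr\'e--Quillen homology}\label{S:Homotopy}
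Let $R\langle U\rangle$ be an acyclic closure of $k$. By the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Avramov98} it is a minimal resolution:
\begin{equation}\label{E:GS}
\partial (R\langle U\rangle)\subseteq \m R\langle U\rangle .
\end{equation}
The vector space $\pi_n(R)\cong kU_n$ is the degree $n$ part of the indecomposables of $\Tor^R(k,k)$ as an algebra with divided powers. The graded dual $\pi^*(R)$ is the homotopy Lie algebra, see \cite[Section 10.2]{Avramov98}.

Suppose now that $k$ has characteristic zero. Then $R$ contains $\mathbb Q$, so divided power variables are polynomial variables and $R\langle X\rangle$ is the minimal model of $S$ over $R$. Its differential is decomposable: the coefficient of each variable of $X_{n-1}$ in each element of $\partial X_n$ lies in $\m$, see \cite[Section 7.2]{Avramov98}.

By \cite[Theorem 9.5]{Quillen}, the cotangent complex of $R\to S$ is then represented by the complex of differentials of this model. It is a minimal complex of free $S$-modules with basis $X$. Hence
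\begin{equation}\label{E:AQ}
\D_n(S|R;k)\cong kX_n\qquad\text{and}\qquad \D_n(k|R;k)\cong\pi_n(R).
\end{equation}
These isomorphisms are natural, with a morphism of models acting by its linear part.

\subsection{Evenly minimal resolutions}
Let $\mathfrak a\subseteq R\langle X\rangle$ be the ideal generated by $\m$ and the variables of odd degree. It contains every element of odd degree, and $R\langle X\rangle/\mathfrak a=k\langle X_{\rm even}\rangle$ as graded algebras.

\begin{Definition}
An acyclic closure $R\langle X\rangle$ is \emph{finite} if $X$ is a finite set. It is \emph{evenly minimal} if $\partial x\in\mathfrak a$ for every variable $x$ of odd degree.
\end{Definition}

\begin{Proposition}\label{P:Sources}
The acyclic closure of $S$ over $R$ is finite and evenly minimal in each of the following cases.
\begin{itemize}
\item[(a)] $R\to S$ is large, and $\pi_n(R)\to\pi_n(S)$ is bijective for $n\gg0$.
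\item[(b)] $k$ has characteristic zero, $\D_n(S|R;k)=0$ for $n\gg 0$, and $R\to S$ is $\pi_{2n+1}$-large for all $n\geq 1$.
\item[(c)] $k$ has characteristic zero and $\D_n(S|R;k)=0$ for $n\geq 5$.
\end{itemize}
\end{Proposition}
\begin{proof}
We begin with (a), for which we use two facts about large homomorphisms. First, the acyclic closure of $S$ over $R$ is a minimal free resolution. This goes back to Avramov and Rahbar-Rochandel, see \cite[Section 2]{AI00}. In particular it is evenly minimal. Second, the Poincar\'e series satisfy $P^R_k=P^R_SP^S_k$ by \cite[Theorem 1.1]{Levin}.

All three series are therefore computed by acyclic closures, so each has the form
\[
\prod_{i\geq1}\frac{(1+t^{2i-1})^{b_{2i-1}}}{(1-t^{2i})^{b_{2i}}},
\]
where $b_n$ counts the variables of degree $n$. Such a product determines its exponents. Thus $e_n=\dim_k\pi_n(R)-\dim_k\pi_n(S)$, which is zero for $n\gg0$.

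In cases (b) and (c) the set $X$ is finite by \eqref{E:AQ}. In case (c) the odd variables have degree $1$ or $3$. We have $\partial X_1\subseteq\m$, and decomposability gives $\partial X_3\subseteq\m X_2+RX_1X_1\subseteq\mathfrak a$.

It remains to treat (b). The Jacobi--Zariski sequence of $R\to S\to k$, together with \eqref{E:AQ}, gives exact sequences
\[
\pi_{2n+1}(R)\to\pi_{2n+1}(S)\to \D_{2n}(S|R;k)\to\D_{2n}(k|R;k).
\]
So the last map is injective for all $n\geq1$. Lift $S\to k$ to a morphism of dg $R$-algebras $\psi\colon R\langle X\rangle\to R\langle U\rangle$. Factoring out $\m$ and all elements of odd degree, we obtain a homomorphism of polynomial rings
\[
\bar\psi\colon k[X_{\rm even}]\to k[U_{\rm even}].
\]
By what we have just shown, the images of the variables have linearly independent linear parts. Comparing the terms of lowest polynomial degree shows that $\bar\psi$ is injective.

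If $x\in X$ has odd degree, then $\psi(\partial x)=\partial\psi(x)$ lies in $\m R\langle U\rangle$ by \eqref{E:GS}. Hence the class of $\partial x$ modulo $\mathfrak a$ is in the kernel of $\bar\psi$, and so $\partial x\in\mathfrak a$.
\end{proof}

\begin{Remark}\label{R:Golod}
Suppose that $k$ has characteristic zero and that $\D_n(S|R;k)=0$ for $n\gg0$. By the Jacobi--Zariski sequence, the kernel of $\pi^*(S)\to\pi^*(R)$ is a finite dimensional Lie ideal. So (b) holds whenever all finite dimensional graded ideals of $\pi^*(S)$ lie in degrees at most $2$.

This is the case if $S$ is Golod. Indeed, $\pi^{\geq2}(S)$ is then a free graded Lie algebra, see \cite[Section 10.2]{Avramov98}. Either it has at least two generators, and hence no nonzero finite dimensional ideal, or $S$ is regular or a hypersurface and $\pi^{\geq 3}(S)=0$.
\end{Remark}

\section{Partial resolutions}\label{S:Partial}
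The purpose of this section is to compute $\sup\CH(T_n)$. We assume throughout that the acyclic closure $R\langle X\rangle$ is finite and evenly minimal.

\subsection{Notation}
List the variables as $x_1,\dots,x_N$ in order of nondecreasing degree and set
\[
A_j:=R\langle x_1,\dots,x_j\rangle\qquad (0\leq j\leq N).
\]
Each $A_j$ is a nonnegatively graded complex of finite free $R$-modules, and each $T_n$ occurs among the $A_j$.

Let $K$ be the Koszul complex on a minimal generating set of $\m$, and let $v$ be the size of that set. If $B$ is a complex whose total homology is nonzero and finitely generated, its \emph{depth} is
\[
\depth B:=v-\sup\CH(K\otimes_RB).
\]
For modules this is the usual depth. If $s=\sup\CH(B)$, then $\CH_i(K\otimes_RB)=0$ for $i>v+s$, and $\CH_{v+s}(K\otimes_RB)$ is the socle of $\CH_s(B)$. Hence
\begin{equation}\label{E:DepthSup}
\depth B\geq-s,\quad\text{with equality if $\m$ is an associated prime of $\CH_s(B)$.}
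\end{equation}

We also need the following lemma of Serre, see \cite[Lemma 4.1.6]{Avramov98}: for $r\gg0$ the subcomplex
\begin{equation}\label{E:Serre}
C:=\m^rK_0\oplus\m^{r-1}K_1\oplus\dots\oplus\m^{r-v}K_v\subseteq K
\end{equation}
has zero homology.

\subsection{Boundedness}

\begin{Theorem}\label{T:Bounded}
For every $j$ we have $\CH_i(A_j)=0$ for $i\gg0$.
\end{Theorem}
\begin{proof}
We use descending induction on $j$. The statement holds for $A_N$, which resolves $S$. Assume it for $A_j$, and write $A=A_{j-1}$, $d=|x_j|$ and $z=\partial x_j$. If $d$ is even, then the long exact sequence of \eqref{E:Even} shows that $\CH(A)$ is bounded. If $d=1$, then $A$ is a Koszul complex and there is nothing to prove.

Now let $d\geq3$ be odd. The homology of $K\otimes_RA_j$ is bounded, so by \eqref{E:Odd} the map
\begin{equation}\label{E:Periodic}
z\colon \CH_i(K\otimes_RA)\to\CH_{i+d-1}(K\otimes_RA)
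\end{equation}
is bijective for $i\gg0$.

We claim that $z$ acts nilpotently on $\CH(K\otimes_RA)$. Choose $r$ and $C$ as in \eqref{E:Serre}. Since $A$ is a nonnegatively graded complex of free modules, $C\otimes_RA$ has zero homology. Therefore
\[
K\otimes_RA\to (K/C)\otimes_RA
\]
is a quasi-isomorphism of dg $A$-modules, and its target is annihilated by $\m^r$. By even minimality, $z$ lies in the ideal of $A$ generated by $\m$ and the odd variables of $A$. There are at most $N$ of these variables and each has square zero, so $z^{r+N}\in\m^rA$. This proves the claim.

Combining the claim with \eqref{E:Periodic} gives $\CH_i(K\otimes_RA)=0$ for $i\gg0$. Finally, for any complex $B$ and any $a\in\m$, the module $\CH_i(B)/a\CH_i(B)$ embeds in the $i$th homology of the cone of $a\colon B\to B$. Applying this $v$ times, with Nakayama's lemma, we see that $\CH_i(K\otimes_RA)=0$ forces $\CH_i(A)=0$.
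\end{proof}

\subsection{Depth and amplitude}

\begin{Proposition}\label{P:Depth}
Let $\p$ be a prime ideal containing $I$. Then
\[
\depth R_\p-\depth S_\p=\sum_{i\geq1}(2i-1)(e_{2i-1}-e_{2i}),
\]
and for every $n\geq1$
\[
\depth (T_n)_\p-\depth S_\p=\sum_{i>n}(2i-1)(e_{2i-1}-e_{2i}).
\]
In particular, these differences do not depend on $\p$.
\end{Proposition}
\begin{proof}
Let $K'$ be the Koszul complex on a minimal generating set of $\p R_\p$. Put $B_j=K'\otimes_{R_\p}(A_j)_\p$ and $s_j=\sup\CH(B_j)$. We have $\CH_0(B_j)\neq0$ because $\p\supseteq I$, and $s_j<\infty$ by Theorem \ref{T:Bounded}. Let $d=|x_j|$. It suffices to prove that
\begin{equation}\label{E:Step}
s_j-s_{j-1}=\begin{cases} d&\text{if $d$ is odd,}\\ -(d-1)&\text{if $d$ is even,}\end{cases}
\end{equation}
since both formulas then follow by summing over $j$.

Suppose that $d$ is odd and set $s=s_{j-1}$. By \eqref{E:Odd} we have $\CH_i(B_j)=0$ for $i>s+d$, and $\CH_{s+d}(B_j)$ is the kernel of multiplication by $\partial x_j$ from $\CH_s(B_{j-1})$ to $\CH_{s+d-1}(B_{j-1})$. This map is zero. Indeed, for $d\geq3$ its target vanishes, and for $d=1$ the element $\partial x_j$ lies in $\p$, which annihilates $\CH(B_{j-1})$. Hence $s_j=s+d$.

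Suppose that $d$ is even and set $s=s_j$. From \eqref{E:Even} we get exact sequences
\[
\CH_{i+1}(B_j)\to\CH_{i+1-d}(B_j)\to\CH_i(B_{j-1})\to\CH_i(B_j).
\]
As $d\geq2$, the outer terms vanish for $i\geq s+d-1$. Hence $s_{j-1}=s+d-1$, which completes the proof of \eqref{E:Step}.
\end{proof}

\begin{Corollary}\label{C:Amplitude}
For every $n\geq1$ we have
\[
\sup\CH(T_n)=\sum_{i>n}(2i-1)(e_{2i}-e_{2i-1}).
\]
\end{Corollary}
\begin{proof}
Write $s$ for the left hand side and $a$ for the right hand side. The homology modules of $T_n$ are modules over $\CH_0(T_n)=S$, so an associated prime $\p$ of $\CH_s(T_n)$ contains $I$. For such a prime, \eqref{E:DepthSup} and Proposition \ref{P:Depth} give $a=\depth S_\p+s\geq s$.

If instead $\p$ is minimal over $I$, then $\depth S_\p=0$, and the same two results give $a=-\depth(T_n)_\p\leq s$.
\end{proof}

\section{Detecting quasi-complete intersections}\label{S:Detect}
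We now combine the formulas of Section \ref{S:Partial} into a single numerical criterion. We then verify the criterion in two settings, by means of Hilbert series and by localisation.

\subsection{A numerical criterion}
For a finite acyclic closure we define the \emph{Euler characteristic}
\[
\chi:=\sum_{n\geq1}(-1)^{n+1}e_n ,
\]
and we put $g:=\depth R-\depth S$.

\begin{Theorem}\label{T:Defect}
Assume that the acyclic closure of $S$ over $R$ is finite and evenly minimal. Then
\[
\chi-g=\sum_{n\geq1}\frac{2\sup\CH(T_n)}{4n^2-1},
\]
and this is a nonnegative even integer. Moreover, the following are equivalent.
\begin{enumerate}
\item $I$ is a quasi-complete intersection ideal.
\item $\chi=g$.
\item $\chi\leq g+1$.
\item $e_1-e_2\leq g+1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $c_i=e_{2i}-e_{2i-1}$ and $a_n=\sup\CH(T_n)$. Then $a_n\geq0$ for all $n\geq1$, and $a_n=0$ for $n\gg0$. Proposition \ref{P:Depth} gives
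\[
\chi-g=\sum_{i\geq2}(2i-2)c_i ,
\]
which is even. By Corollary \ref{C:Amplitude} we have $(2i-1)c_i=a_{i-1}-a_i$ for $i\geq2$. Therefore
\[
\chi-g=\sum_{i\geq2}\Big(1-\frac1{2i-1}\Big)(a_{i-1}-a_i)=\sum_{n\geq1}\Big(\frac1{2n-1}-\frac1{2n+1}\Big)a_n ,
\]
which is the asserted formula. The equivalence of (2) and (3) follows at once.

By Lemma \ref{L:TwoStep}, condition (1) says that $a_1=0$. In that case no variables of degree greater than two are adjoined, so every $a_n$ vanishes and (2) holds. Conversely, (2) forces $a_1=0$ because all terms of the sum are nonnegative.

Finally, Proposition \ref{P:Depth} and Corollary \ref{C:Amplitude} give $a_1=e_1-e_2-g$, so (4) says that $a_1\leq1$. Since $\CH_1(T_1)=0$ by construction, this is the same as $a_1=0$.
\end{proof}

\subsection{Graded rings}
In this subsection $R=\bigoplus_{i\geq0}R_i$ is a finitely generated graded algebra over a field $R_0=k$, with homogeneous maximal ideal $\m$. We refer to this grading as \emph{weight}.

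\begin{Theorem}\label{T:Graded}
Let $I\subseteq\m$ be a homogeneous ideal and set $S=R/I$. Assume that $R_\m\to S_\m$ satisfies one of the conditions {\rm (a)}, {\rm (b)} or {\rm (c)} of Proposition \ref{P:Sources}. Then $\cmd R-\cmd S$ is a nonnegative even integer, and it is zero if and only if $I$ is a quasi-complete intersection ideal.

In particular, $I$ is a quasi-complete intersection ideal whenever $\cmd R\leq\cmd S+1$.
\end{Theorem}
\begin{proof}
Construct $R\langle X\rangle$ over the graded ring $R$, choosing minimal homogeneous generators at every step. By induction, the weight zero part at each stage is $k$, placed in homological degree zero. So every variable $x$ has a positive weight $w(x)$. The localisation $R_\m\langle X\rangle$ is an acyclic closure of $S_\m$. By Proposition \ref{P:Sources} it is finite and evenly minimal.

Each weight component of $R\langle X\rangle$ is therefore a finite dimensional complex. Taking Euler characteristics weight by weight, we obtain an equality of Hilbert series
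\[
H_S(t)=H_R(t)\,\frac{\prod_{|x|\text{ odd}}(1-t^{w(x)})}{\prod_{|x|\text{ even}}(1-t^{w(x)})}.
\]
The orders of the poles at $t=1$ give $\dim S=\dim R-\chi$. Hence
\[
\cmd R-\cmd S=\chi-g,
\]
and Theorem \ref{T:Defect} completes the proof.
\end{proof}

\subsection{Testing at one prime}
We return to an arbitrary local ring $R$.

\begin{Corollary}\label{C:OnePrime}
Assume that $R\to S$ satisfies condition {\rm (b)} or {\rm (c)} of Proposition \ref{P:Sources}. If $I_\p$ is a quasi-complete intersection ideal of $R_\p$ for some prime $\p\supseteq I$, then $I$ is a quasi-complete intersection ideal. This applies in particular if $S_\p$ is a field for some prime $\p$.
\end{Corollary}
\begin{proof}
By Section \ref{S:Homotopy}, the cotangent complex of $R\to S$ is a bounded complex of free $S$-modules of ranks $e_n$. Tensoring it with the residue field $k(\p)$ gives
\[
\chi=\sum_{n\geq 1}(-1)^{n+1}\dim_{k(\p)}\D_n(S_\p|R_\p;k(\p)).
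\]
By \eqref{E:AQ}, this says that $\chi$ is also the Euler characteristic of the acyclic closure of $S_\p$ over $R_\p$.

That acyclic closure has variables only in degrees one and two, by Lemma \ref{L:TwoStep}. So it is finite and evenly minimal, and Theorem \ref{T:Defect} gives $\chi=\depth R_\p-\depth S_\p$. The right hand side equals $g$ by Proposition \ref{P:Depth}. Now apply Theorem \ref{T:Defect} to $R\to S$.

If $S_\p$ is a field, then the residue field of $R_\p$ has a finite acyclic closure. By a theorem of Gulliksen \cite[Theorem 7.3.3]{Avramov98}, that acyclic closure has no variables of degree greater than two. So $I_\p$ is a quasi-complete intersection ideal by Lemma \ref{L:TwoStep}.
\end{proof}

\section{Homomorphisms of finite complete intersection dimension}\label{S:CI}
This section answers the question posed at the end of \cite{SLW}. It is independent of Sections \ref{S:Partial} and \ref{S:Detect}.

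\subsection{Notation}
Let $\varphi\colon(R,\m,k)\to(S,\mathfrak n,\ell)$ be a local homomorphism. It is \emph{$\pi_n$-large} if $\pi_n(R)\otimes_k\ell\to\pi_n(S)$ is surjective. A \emph{Cohen factorisation} of $\varphi$ is a factorisation $R\to R'\to\widehat S$ in which $R'$ is complete, the first map is flat with regular closed fibre, and the second map is surjective. One calls $\varphi$ \emph{quasi-complete intersection at $\mathfrak n$} if the kernel of $R'\to\widehat S$ is a quasi-complete intersection ideal. This does not depend on the factorisation, \cite[Lemma 7.2]{AHS}.

The map $\varphi$ has \emph{finite complete intersection dimension} if, for some Cohen factorisation, there are local homomorphisms
\[
R'\longrightarrow R''\longleftarrow Q
\]
with the following properties: the first is flat, the second is surjective with kernel generated by a regular sequence, and $S'':=\widehat S\otimes_{R'}R''$ has finite projective dimension over $Q$; cf.\ \cite{AGP}. The upper version used in \cite{SLW} requires in addition that $R'\to R''$ has regular closed fibre.

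We use the following three results.
\begin{enumerate}
\item[(i)] If $A\to B$ is a flat local homomorphism with closed fibre $F$, and $L$ is the residue field of $B$, then the sequence
\[
\pi_{2n+1}(A)\otimes L\to\pi_{2n+1}(B)\to\pi_{2n+1}(F)\to0
\]
is exact for every $n\geq1$. This is due to Avramov; see \cite[Section 1]{SLW} for this formulation.
\item[(ii)] Let $A\to B$ be a surjection of local rings of finite projective dimension. If the kernel is generated by a regular sequence, then the map is $\pi_i$-large for all $i\geq3$. Conversely, if it is $\pi_{2n+1}$-large for some $n\geq1$, then the kernel is generated by a regular sequence. See \cite[Lemma 2.4]{SLW}, which rests on \cite[Corollary 5.5]{AI03}.
\item[(iii)] For $A\to B$ as in (ii), if $\D_n(B|A;-)=0$ for some $n\geq1$, then the kernel is generated by a regular sequence, \cite[Theorem A]{BI}.
\end{enumerate}
The cotangent complex of a surjection of local rings is represented by a minimal complex of finite free modules. So the functor $\D_n(B|A;-)$ vanishes as soon as it vanishes on the residue field.

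\subsection{Flat base change}

\begin{Lemma}\label{L:BaseChange}
Let $A\to B$ be a surjection of local rings which is $\pi_{2n+1}$-large for some $n\geq1$, and let $A\to A'$ be a flat local homomorphism. Then $A'\to B':=B\otimes_AA'$ is $\pi_{2n+1}$-large.
\end{Lemma}
\begin{proof}
The flat maps $A\to A'$ and $B\to B'$ have the same closed fibre $F$. Let $L$ be its residue field. By (i) there is a commutative diagram with exact rows
\[
\begin{tikzcd}
\pi_{2n+1}(A)\otimes L\ar[r]\ar[d]&\pi_{2n+1}(A')\ar[r]\ar[d]&\pi_{2n+1}(F)\ar[r]\ar[d,equal]&0\\
\pi_{2n+1}(B)\otimes L\ar[r]&\pi_{2n+1}(B')\ar[r]&\pi_{2n+1}(F)\ar[r]&0.
\end{tikzcd}
\]
The outer vertical maps are surjective, and hence so is the middle one.
\end{proof}

\begin{Theorem}\label{T:CI}
Let $\varphi\colon R\to(S,\mathfrak n,\ell)$ be a local homomorphism of finite complete intersection dimension. Assume that one of the following conditions holds.
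\begin{enumerate}
\item $\varphi$ is $\pi_{2n+1}$-large for some $n\geq1$.
\item $\D_n(S|R;\ell)=0$ for some $n\geq2$.
\end{enumerate}
Then $\varphi$ is quasi-complete intersection at $\mathfrak n$.
\end{Theorem}
\begin{proof}
Choose $R'$, $R''$, $Q$ and $S''$ as above, and let $L$ be the residue field of $Q$. We first show that the kernel of $Q\to S''$ is generated by a regular sequence.

In case (1), the map $\pi_{2n+1}(R)\otimes_k\ell\to\pi_{2n+1}(S)=\pi_{2n+1}(\widehat S)$ factors through $\pi_{2n+1}(R')$. So $R'\to\widehat S$ is $\pi_{2n+1}$-large, and by Lemma \ref{L:BaseChange} so is $R''\to S''$. By (ii) the map $Q\to R''$ is $\pi_{2n+1}$-large too. The claim follows by applying (ii) to the composite $Q\to S''$.

In case (2), we have $\D_n(\widehat S|R';\ell)\cong\D_n(S|R;\ell)=0$ by \cite[Lemma 1.7]{Avramov99}. Flat base change gives
\begin{equation}\label{E:Flat}
\D_i(S''|R'';L)\cong\D_i(\widehat S|R';\ell)\otimes_\ell L\qquad\text{for all $i$.}
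\end{equation}
Moreover $\D_i(R''|Q;L)=0$ for $i\geq2$. The Jacobi--Zariski sequence of $Q\to R''\to S''$ now shows that $\D_n(S''|Q;L)=0$, and the claim follows from (iii).

In both cases, therefore, the outer terms of the exact sequence
\[
\D_i(S''|Q;L)\to\D_i(S''|R'';L)\to\D_{i-1}(R''|Q;L)
\]
vanish for $i\geq3$. By \eqref{E:Flat} we get $\D_i(\widehat S|R';-)=0$ for $i\geq3$. Hence the kernel of $R'\to\widehat S$ is a quasi-complete intersection ideal, by \cite[Corollary $3'$]{BMR}.
\end{proof}

\section{Obstructions to generalisations}\label{S:Obstructions}
To settle the problems of Quillen and Briggs by this route, one would have to dispense with even minimality and prove that $\chi=g$ for all local rings. The following examples show that neither step is formal.

\begin{Example}
The induction in Theorem \ref{T:Bounded} uses only even minimality and the boundedness of $\CH(A_N)$. The second property alone is not enough. Let $k$ have characteristic zero and consider $k\langle x,y\rangle$, where
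\[
|x|=2,\qquad |y|=5,\qquad\partial x=0,\qquad\partial y=x^2 .
\]
Its homology $k[x]/(x^2)$ is bounded and its differential is decomposable. However, the homology of $k\langle x\rangle=k[x]$ is unbounded.
\end{Example}

\begin{Example}\label{E:NonNoetherian}
Let $a\geq3$ be odd, let $Q=k[[t_1,\dots,t_a]]$, and let $M$ be the injective hull of $k$ over $Q$. Consider the local ring $R=Q\ltimes M$, which is not Noetherian, and the ideal $I=(t_1,\dots,t_a)R$. Since $M$ is divisible we have $R/I=k$.

The Koszul homology of $Q$ on the $t_i$ is $k$ in degree $0$, and that of $M$ is $k$ in degree $a$. Choose a cycle $w\in E_a$, with coefficient in $M$, representing a nonzero class. Then $w^2=0$ and the inclusion $\bigwedge_k(w)\to E$ is a quasi-isomorphism. Hence adjoining one variable $x$ of degree $a+1$, with $\partial x=w$, gives a resolution $E\langle x\rangle$ of $k$.

This acyclic closure is finite and minimal, and all of its partial stages have bounded homology. It satisfies the formula of Corollary \ref{C:Amplitude}, with $\sup\CH(T_1)=a$. Nevertheless $\CH(E)$ is not the exterior algebra on $\CH_1(E)=0$. So boundedness alone does not exclude variables of higher degree, and some further input, such as the dimension count in Theorem \ref{T:Graded}, is required.
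\end{Example}

\end{document}
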